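\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{exa}{Example}
\newtheorem*{dfn}{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\bb}{\overline{\beta}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\title{Tjurina numbers of plane branches with a given semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the set of Tjurina numbers of the irreducible plane curve
singularities with a given semigroup. It is an interval of integers, whose
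largest element is given by a closed formula. This yields the classification
of the equisingularity classes of branches with constant Tjurina number.
\end{abstract}

The Milnor number $\mu=\dim\CC\{x,y\}/(f_x,f_y)$ of a plane curve singularity
$f=0$ depends only on its topological type. The Tjurina number
$\tau=\dim\CC\{x,y\}/(f,f_x,f_y)$ does not, and one would like to know which
values it takes when the topological type is fixed. For a \emph{branch}, that
is, an irreducible germ, the topological type is encoded by the semigroup
$\Gamma=\langle\bb_0,\dots,\bb_g\rangle$. The smallest value of $\tau$, taken
by the generic branch, is known \cite{AABM,GeHe}. The other values are taken
by special branches, to which arguments of general position do not apply.

In this paper we find all these values. Set $e=\gcd(\bb_0,\dots,\bb_{g-1})$,
and let $m$ and $\mu'$ be the multiplicity and the Milnor number of a branch
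with semigroup $\langle\bb_0/e,\dots,\bb_{g-1}/e\rangle$. We show (see
Theorems~\ref{th:max} and~\ref{th:all}) that an integer $\tau$ is the Tjurina
number of a branch with semigroup $\Gamma$ if and only if
\begin{equation}\label{eq:main}
 (e-1)\mu'+(e-2)(m-1)\ \le\ \mu-\tau\ \le\
 \sum_p\left\lfloor\frac{(\nu_p-2)^2}{4}\right\rfloor .
\end{equation}
Here $p$ runs through the points blown up in the minimal embedded resolution,
and $\nu_p$ is the multiplicity at $p$ of the reduced total transform of the
branch. The right hand side is the known generic value. What we prove is the
left inequality, its sharpness for every $\Gamma$, and the absence of gaps.

It follows that $\tau$ is constant on the equisingularity class if and only
if $e=2$, or $\Gamma$ is $\langle3,4\rangle$ or $\langle3,5\rangle$
(Corollary~\ref{c:constant}). The characterization of the classes with
constant Tjurina number is listed as an open problem by Almir\'on and
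Hernandes in \cite{AlHe}. The corollary solves it for branches. Curves with
several branches are not treated here.

To obtain the left inequality we express $\mu-\tau$ by means of a residue
along the polar curve. This residue is a sum of contributions indexed by the
characteristic exponents. After multiplication by a suitable power of the last
semiroot, the contribution of the last exponent is dominated by the others
(Proposition~\ref{p:key}). Branches on which it vanishes are constructed by
Hermite interpolation, and they have the largest Tjurina number. To reach the
intermediate values we use a second residue, taken along the branch itself.
Varying the tail of the Puiseux series adds an arbitrary triangular Hankel
matrix to the corresponding bilinear form, and the resulting rank can be raised
one unit at a time.

The notation and the local charts used in the computations are set up in
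\S\,\ref{s:prelim}. The largest Tjurina number is found in \S\,\ref{s:max},
granting Proposition~\ref{p:key}, whose proof occupies \S\,\ref{s:key}. The
intermediate values and the classification are the subject of \S\,\ref{s:all}.

Zariski \cite{Za} proved that $\tau=\mu$ holds only for the branches
$y^a=x^b$, and the cases $\mu-\tau\le3$ were classified in \cite{BaHe,Wat}.
For $g=1$ the Tjurina numbers were studied by Delorme \cite{De} and by
Brian\c con, Granger and Maisonobe \cite{BGM}, and we claim nothing new in
that case. Luengo and Pfister \cite{LuPf} showed that $\tau=\mu-\mu'$ when
$g=e=2$. The closest earlier result is due to de Abreu and Hernandes
\cite{AbHe}. They extended this equality to $e=2$ and any $g$, and proved in
general that
\[
 \mu-\tau\ \ge\ \mu'+(e-2)\tau'\ \ge\ \frac{3e-2}{4}\,\mu',
\]
where $\tau'$ is the Tjurina number of the last semiroot. The left hand side
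of \eqref{eq:main} is larger than $\mu'+(e-2)\tau'$ by
$(e-2)(\mu'-\tau'+m-1)$, which is positive as soon as $g\ge2$ and $e\ge3$. The
relation between semiroots and values of differentials is studied further in
\cite{Ab}.

\section{Preliminaries and notation}\label{s:prelim}

We recall the numerical invariants of a branch, locate the roots of its polar
curve, and write $\mu-\tau$ as the colength of an ideal defined by a residue.
By finite determinacy we may work with formal power series. Set
$\Oo=\CC[[x,y]]$ and $R=\CC[[x]]$. We write $\col I=\dim\Oo/I$ for an ideal
$I$, and $(u\cdot u')=\col(u,u')$ for the intersection number.

\subsection{Characteristic exponents and the last semiroot}

Let $C$ be a singular branch of multiplicity $n$, parametrized by $x=t^n$,
$y=\varphi(t)$ with $\ord\varphi\ge n$. The \emph{conjugates} of a series
$a(t)$ are the series $a(\zeta t)$ with $\zeta^n=1$. As an equation of $C$ we
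always take
\[
 f=\prod_{\zeta^n=1}\bigl(y-\varphi(\zeta t)\bigr)\in R[y].
\]
Let $n<\beta_1<\dots<\beta_g$ be the characteristic exponents, and set $e_0=n$,
$e_i=\gcd(e_{i-1},\beta_i)$ and $n_i=e_{i-1}/e_i$. Thus $e=e_{g-1}=n_g$ and
$m=n/e$. The following facts are standard (see \cite{Ca,Wa}). We have
\begin{equation}\label{eq:contact}
 \ord\bigl(\varphi(t)-\varphi(\zeta t)\bigr)=\beta_i
 \quad\text{if }\zeta^{e_{i-1}}=1\text{ and }\zeta^{e_i}\ne1,
\end{equation}
and $(f\cdot f_y)=\mu+n-1$. The integers
\[
 N_i=e_{i-1}\bb_i=\sum_{j<i}(e_{j-1}-e_j)\beta_j+e_{i-1}\beta_i
\]
are divisible by $e$ and satisfy $N_1<\dots<N_g$.

Let $\psi$ be the sum of the terms of $\varphi$ of degree less than $\beta_g$,
and let $h\in R[y]$ be its minimal polynomial, the \emph{last semiroot}. The
branch $h=0$ has multiplicity $m=\deg_yh$ and Milnor number $\mu'$, and
$t\mapsto(t^n,\psi(t))$ covers it $e$ times. We set
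\[
 \kappa=(h\cdot h_y)=\mu'+m-1 .
\]

The smallest Tjurina number in the class of $C$ was deduced in \cite{AABM} and
\cite{GeHe} from the work of Genzmer \cite{Ge}. In the notation of
\eqref{eq:main} the result reads
\begin{equation}\label{eq:min}
 \mu-\tau_{\min}=\sum_p\left\lfloor(\nu_p-2)^2/4\right\rfloor .
\end{equation}
The number $\nu_p$ is the multiplicity of the strict transform of $C$ at $p$,
increased by $0$, $1$ or $2$ according as $p$ is the origin, a free point or a
satellite point. Formula \eqref{eq:min} is used only to make the right hand
side of \eqref{eq:main} explicit and in Corollary~\ref{c:constant}.

\subsection{Charts and the polar curve}

Let $F=\CC((t))$, with the absolute value $|a|=2^{-\ord a}$ extended to an
algebraic closure. For $A\in F[y]$ let $|A|_1$ be the largest absolute value of
a coefficient of $A$.

\begin{dfn}
A \emph{chart} is a pair $D=(i,a)$, where $1\le i\le g$ and $a$ is a conjugate
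of the sum of the terms of $\varphi$ of degree less than $\beta_i$. It is
\emph{lower} if $i<g$ and \emph{upper} if $i=g$. Its coordinate $Y$ is defined
by $y=a+t^{\beta_i}Y$, and its disc is
$D^\circ=\{r: |r-a|<|t|^{\beta_i}\}$. For $u$ in $F[y]$ or in $\Oo$, we denote
by $|u|_D$ the largest absolute value of a coefficient of $u$ as a series in
$Y$.
\end{dfn}

The norms $|\cdot|_1$ and $|\cdot|_D$ are multiplicative, and so extend to
$F(y)$. There are $n_1\cdots n_{i-1}$ charts with first entry $i$, and the
upper charts correspond to the roots of $h$. If $D=(i,a)$ and $D'=(i',a')$ are
distinct and $i\le i'$, then $\ord(a-a')\le\beta_i$. Hence the discs are
pairwise disjoint, and for any two charts $D=(i,a)$ and $D'$,
\begin{equation}\label{eq:distance}
 |y-r|_{D'}=|y-a|_{D'}\ge|t|^{\beta_i}\quad\text{for all } r\in D^\circ .
\end{equation}

Substitute $y=a+t^{\beta_i}Y$ in $f$ and in
$h^e=\prod_\zeta(y-\psi(\zeta t))$. By \eqref{eq:contact} we get
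\begin{equation}\label{eq:UH}
 f=t^{N_i}U_D,\qquad h=t^{N_i/e}H_D,\qquad U_D,H_D\in\CC[[t]][Y],
\end{equation}
where $U_D(0,Y)=c\,(Y^{n_i}-c')^{e_i}$ with $c,c'\in\CC^*$. Moreover
$H_D(0,Y)^e=U_D(0,Y)$ if $D$ is lower, and $H_D(0,Y)$ is a non-zero multiple
of $Y$ if $D$ is upper.

Thus $\partial_YU_D$ is the product of a unit of $\CC[[t,Y]]$ and a Weierstrass
polynomial $p_D$ of degree $n_i-1$ in $Y$. In particular $f_y$ has $n_i-1$
roots in $D^\circ$. Since $\sum_i(n_i-1)n_1\cdots n_{i-1}=n-1$, these are all
its roots. This is the description of the polar curve given by Kuo and Lu
\cite{KuLu} and Merle \cite{Me}. Set
\[
 P_D=t^{(n_i-1)\beta_i}p_D\in F[y],\qquad P=\prod_{D\text{ lower}}P_D,\qquad
 \sigma_D=t^{N_i/e-\beta_i}.
\]
The polynomial $P$ is invariant under conjugation, so it is a Weierstrass
polynomial in $R[y]$. Its degree is $m-1$.

\begin{lem}\label{l:P}
In a lower chart $D$, the series $P/\sigma_D$ is the product of $p_D$ and a
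unit of $\CC[[t,Y]]$. In an upper chart it is a unit, and
$\ord\sigma_D=e\kappa$. Moreover $(P\cdot h)=\kappa$.
\end{lem}

\begin{proof}
By \eqref{eq:UH} we have $h_y=\sigma_D\,\partial_YH_D$, and $h_y$ has $n_i-1$
roots in each lower disc. So the monic polynomials $P$ and $h_y/m$ have the
same degree and the same number of roots in each of these discs. By
\eqref{eq:distance}, $|P|_D=|h_y|_D=|\sigma_D|$ for every chart $D$. A
polynomial in $Y$ of norm $1$ with no root in $|Y|<1$ is a unit, which gives
the two assertions on $P/\sigma_D$. In the chart $(g,\psi)$ both $P/\sigma_D$
and $h_y/\sigma_D$ are units. Setting $Y=0$ gives
$e(P\cdot h)=\ord\sigma_D=e(h_y\cdot h)$.
\end{proof}

\subsection{Residues and colon ideals}

We shall use the following form of duality several times. If $p$ is a monic
polynomial in $Y$ over a discrete valuation ring $A$, then the sum of the
residues of $uu'\,dY/p$ at the roots of $p$ defines a unimodular bilinear form
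on $A[Y]/(p)$. Indeed, its matrix in the monomial basis is anti-triangular with
anti-diagonal entries $1$.

Let $J=(f_x,f_y)$. Since $(J,f)/J\simeq\Oo/(J:f)$, we have
\[
 \mu-\tau=\col(J:f).
\]
For $u\in F[y]/(f_y)$ let $\res(u)$ be the sum of the residues of $u\,dy/f_y$
at the roots of $f_y$. Set
\[
 W=\frac{f}{f_x}-\frac{n}{N_g}\,x\ \in\ \CC((x))[y]/(f_y).
\]
An element $u\in\Oo$ lies in $J:f$ if and only if $uW$ lies in
$\Oo/(f_y)=R[y]/(f_y)$. By duality,
\begin{equation}\label{eq:colon}
 J:f=\{u\in\Oo : \res(uu'W)\in R\text{ for all }u'\in\Oo\}.
\end{equation}

The ring $B_D=\CC[[t,Y]]/(p_D)$ is free over $\CC[[t]]$, and
$F[y]/(f_y)=\prod_DB_D[1/t]$. Let $\res_D\colon B_D[1/t]\to F$ be the sum of
the residues of $u\,dY/\partial_YU_D$ at the roots of $p_D$. The form
$\res_D(uu')$ is unimodular on $B_D$, and
\begin{equation}\label{eq:res}
 \res(u)=\sum_{D=(i,a)}t^{2\beta_i-N_i}\res_D(u).
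\end{equation}
Applying $t\partial_t$ to $f=t^{N_i}U_D$ with $Y$ fixed gives
$nxf_x=t^{N_i}(N_iU_D+t\partial_tU_D)$ in $B_D$. Therefore the image of $W$ in
$B_D[1/t]$ is $xw_D$, where
\begin{equation}\label{eq:w}
 w_D=\frac{nU_D}{N_iU_D+t\partial_tU_D}-\frac n{N_g}\in B_D,\qquad
 w_D\equiv\frac n{N_i}-\frac n{N_g}\pmod t .
\end{equation}
So $w_D$ is a unit if $D$ is lower, and is divisible by $t$ if $D$ is upper.

\section{The largest Tjurina number}\label{s:max}

The goal of this section is the following theorem.

\begin{thm}\label{th:max}
Every branch $C$ with semigroup $\Gamma$ satisfies
\[
 \mu-\tau\ \ge\ (e-1)\mu'+(e-2)(m-1).
\]
If $C$ is parametrized by $(t^n,\varphi)$, then equality holds for a branch
parametrized by $(t^n,\varphi_0)$, with
$\varphi_0\equiv\varphi\pmod{t^{\beta_g+1}}$.
\end{thm}

We call $C$ \emph{extremal} if $w_D=0$ in $B_D$ for every upper chart $D$. For
an extremal branch $PW=0$, and so $P\in J:f$ by \eqref{eq:colon}. The proof of
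the theorem rests on the next statement, which is established in
\S\,\ref{s:key}.

\begin{pro}\label{p:key}
Suppose that $g\ge2$ and let $I'=J:fh^{e-2}$.
\begin{enumerate}
\item[\rm(i)] Every $u\in I'$ satisfies $(u\cdot h)\ge\kappa$.
\item[\rm(ii)] We have $\col I'\ge\mu'$, with equality if $C$ is extremal.
\end{enumerate}
\end{pro}

\noindent\emph{Proof of Theorem~\ref{th:max}.}
The asserted bound equals $\mu'+(e-2)\kappa$. If $g=1$ it is $0$, and an
extremal branch has $1=P\in J:f$, that is, $\tau=\mu$. If $g\ge2$, consider the
increasing chain of ideals $I_j=J:fh^j$ for $0\le j\le e-2$. These ideals are
proper by Proposition~\ref{p:key}(i). The exact sequences
\[
 0\longrightarrow\Oo/I_{j+1}\xrightarrow{\ h\ }\Oo/I_j\longrightarrow
 \Oo/(I_j,h)\longrightarrow0
\]
give
\begin{equation}\label{eq:sum}
 \mu-\tau=\col I'+\sum_{j=0}^{e-3}\col(I_j,h).
\end{equation}
It remains to bound the terms of this sum from below and to show that extremal
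branches exist. This is done in the next two lemmas.

\begin{lem}\label{l:HB}
Let $I\subset\Oo$ be a proper ideal of finite colength generated by two
elements, and let $h$ be irreducible. Then $I:h$ is generated by two elements,
and
\[
 \col(I,h)\ \ge\ \min\{(u\cdot h): u\in I:h\}.
\]
\end{lem}

\begin{proof}
Write $I=(u_1,u_2)$. By the Hilbert--Burch theorem \cite[Theorem~20.15]{Ei},
the relations between $u_1,u_2,h$ form a free module with a basis
$(a_1,a_2,a)$, $(b_1,b_2,b)$, and up to units
\[
 u_1=a_2b-b_2a,\qquad u_2=a_1b-b_1a,\qquad h=a_1b_2-a_2b_1 .
\]
In particular $I:h=(a,b)$. Let $S=\Oo/(h)$, and let $\overline S$ be its
normalization, a discrete valuation ring. The vectors $(a_1,a_2)$ and
$(b_1,b_2)$ are proportional over the fraction field of $S$. Exchanging the two
relations if necessary, we may assume that $b_j=\lambda a_j$ for $j=1,2$, with
$\lambda\in\overline S$. Then $IS\subset zS$, where $z=b-\lambda a$. Hence
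\[
 \dim S/IS\ \ge\ \dim\overline S/zS-\dim\overline S/S
 =\dim\overline S/z\overline S\ \ge\ \min\{(a\cdot h),(b\cdot h)\}.\qedhere
\]
\end{proof}

\begin{lem}\label{l:extremal}
There is an extremal branch parametrized by $(t^n,\varphi_0)$, with
$\varphi_0\equiv\varphi\pmod{t^{\beta_g+1}}$.
\end{lem}

\begin{proof}
Let $z$ be a root of $h$ and let $Y_z=(y-z)/t^{\beta_g}$ be the coordinate of
the chart $(g,z)$. By \eqref{eq:UH} we have $h=t^{N_g/e}Y_zE_z$, where $E_z$ is
congruent modulo $t$ to a constant $\varepsilon_z\ne0$. Let $b$ be the
coefficient of $t^{\beta_g}$ in $\varphi$. For $z=\psi(\zeta t)$ set
$c_z=(\varepsilon_\psi b)^e\zeta^{N_g}$. This is well defined, because $z$
determines $\zeta^e$ and $e$ divides $N_g$.

Let $q\in F[y]$ be the unique polynomial of degree less than $n$ with
\[
 q\equiv c_zt^{N_g}\pmod{(y-z)^e}\quad\text{for every root $z$ of $h$.}
\]
Conjugation permutes these conditions, so $q\in\CC((x))[y]$. The fraction
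$q/h^e$ is the sum of its polar parts. The polar part at $z$ is that of
$c_zY_z^{-e}E_z^{-e}$, so it has the form
\[
 c_z\varepsilon_z^{-e}Y_z^{-e}+t\sum_{j=1}^e b_{z,j}Y_z^{-j},
 \qquad b_{z,j}\in\CC[[t]].
\]
Since $|Y_z^{-1}|_1<1$, we get $|q|_1<1$. Hence $f_0=h^e-q$ is a Weierstrass
polynomial of degree $n$ in $R[y]$.

In the chart $D=(g,\psi)$ we have $|Y_z^{-1}|_D<1$ for all $z\neq\psi$.
Therefore $t^{-N_g}f_0\equiv\varepsilon_\psi^e(Y_\psi^e-b^e)\pmod t$. By
Hensel's lemma $f_0$ has a root $\varphi_0=\psi+bt^{\beta_g}+\cdots$ in
$\CC[[t]]$. This series has $n$ distinct conjugates, so $f_0$ is the equation
of the branch $(t^n,\varphi_0)$, which has the same charts as $C$.

Finally, in any upper chart $D=(g,z)$ the polynomial $U_D=t^{-N_g}f_0$ is
congruent to the constant $-c_z$ modulo $Y^e$. Thus $p_D=Y^{e-1}$ and
$\partial_tU_D=0$ in $B_D$. By \eqref{eq:w}, $w_D=0$.
\end{proof}

\noindent\emph{End of the proof of Theorem~\ref{th:max}.}
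Let $g\ge2$. By Lemma~\ref{l:HB}, applied first to $J$ and $f$, all the ideals
$I_j$ are generated by two elements. For $j\le e-3$ we have
$I_j:h\subset I'$, so the same lemma and Proposition~\ref{p:key}(i) give
$\col(I_j,h)\ge\kappa$. By \eqref{eq:sum} and Proposition~\ref{p:key}(ii),
$\mu-\tau\ge\mu'+(e-2)\kappa$.

For an extremal branch $P\in I_j$, whence $\col(I_j,h)\le(P\cdot h)=\kappa$,
and moreover $\col I'=\mu'$. So equality holds for the branch provided by
Lemma~\ref{l:extremal}.\qed

\begin{exa}
Let $h=y^2-x^3$ and $f=h^3-x^{10}$. This is a branch with semigroup
$\langle6,9,20\rangle$, for which $\mu=44$, $e=3$ and $m=\mu'=2$. From
$f_y=6yh^2$ and $10f-xf_x=h^2(10y^2-x^3)$ one finds $J:f=(y,x^5)$. So
$\tau=39$, the largest value allowed by the theorem.
\end{exa}

\section{The intermediate values and the classes with constant Tjurina number}
\label{s:all}

Let $\tau_{\max}=\mu-(e-1)\mu'-(e-2)(m-1)$. Together with \eqref{eq:min} and
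Theorem~\ref{th:max}, the next result proves \eqref{eq:main}.

\begin{thm}\label{th:all}
Every integer between $\tau_{\min}$ and $\tau_{\max}$ is the Tjurina number of
a branch with semigroup $\Gamma$.
\end{thm}

For the proof, choose a branch with Tjurina number $\tau_{\min}$, and let
$(t^n,\varphi_0)$ be the branch with Tjurina number $\tau_{\max}$ associated to
it by Theorem~\ref{th:max}. Both belong to the family
\begin{equation}\label{eq:family}
 \varphi=\varphi_0+\sum_{s>\beta_g}a_st^s,\qquad a_s\in\CC,
\end{equation}
all of whose members have semigroup $\Gamma$. Set $d=\mu+n-1$ and
$N=d-\beta_g$. For a member $\varphi$ with equation $f$, the series
$f_y(t^n,\varphi)$ has order $d$, and its initial term does not depend on the
$a_s$. Define a linear form on $\Oo$ by
\[
 \Psi_\varphi(u)=\Res_{t=0}\ \frac{u(t^n,\varphi)}{f_y(t^n,\varphi)}\,d\varphi .
\]
By duality for the monic polynomial $f$, a series $z\in F$ lies in
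$S=\Oo/(f)$ if and only if $\Res_{t=0}(uz\,dx/f_y)=0$ for all $u\in S$. Since
$d\varphi=-(f_x/f_y)\,dx$, the kernel of the bilinear form $\Psi_\varphi(uu')$
is $(f,f_y):f_x$. Hence
\begin{equation}\label{eq:rank}
 \rk\bigl(\Psi_\varphi(uu')\bigr)=\col(f,f_y)-\col(f,f_x,f_y)=d-\tau .
\end{equation}

Let $f_0$ be the equation of the branch $(t^n,\varphi_0)$, and let
$S_0=\Oo/(f_0)\subset\CC[[t]]$. The series $f_0(t^n,\varphi)$ has order greater
than $d$, so every $\Psi_\varphi$ may be regarded as a linear form on $S_0$.
The next proposition describes these forms. Computations of a similar kind in
the Lagrange basis occur in \cite{BMT} and \cite[\S\,3]{AbHe}.

\begin{pro}\label{p:free}
As $\varphi$ runs through the family \eqref{eq:family}, the differences
$\Psi_\varphi-\Psi_{\varphi_0}$ are exactly the linear forms
$u\mapsto\Res_{t=0}(u\omega)$ on $S_0$, with $\omega\in t^{-N}\CC[[t]]\,dt$.
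\end{pro}

\begin{proof}
Represent the elements of $S_0$ by polynomials $u\in R[y]$ of degree less than
$n$. If $u\neq0$, no root of $u$ agrees with $\varphi_0$ up to order $\beta_g$
inclusive, since such a root would have degree at least $n$ over $\CC((x))$.
Hence the initial term of $u(t^n,\varphi)$ does not depend on the $a_s$. Let
$v(u)$ be its order. Then $\alpha=u(t^n,\varphi)/f_y(t^n,\varphi)$ has initial
term $\alpha_*t^{v(u)-d}$, with $\alpha_*\ne0$ independent of the $a_s$. Also
$\Psi_\varphi(u)$ is a polynomial in finitely many $a_s$.

We compute its derivative with respect to $a_s$. Write
$y_\zeta=\varphi(\zeta t)$, $\alpha_\zeta=\alpha(\zeta t)$ and
$\theta_\zeta=(\zeta t)^s$. Then
\[
 \frac uf=\sum_\zeta\frac{\alpha_\zeta}{y-y_\zeta},\qquad
 \frac{\partial}{\partial a_s}\Bigl(\frac uf\Bigr)
 =\frac uf\sum_\zeta\frac{\theta_\zeta}{y-y_\zeta}.
\]
Taking residues at $y=y_1$ gives
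\[
 \frac{\partial\alpha}{\partial a_s}=\sum_{\zeta\ne1}
 \frac{\alpha_1\theta_\zeta+\alpha_\zeta\theta_1}{y_1-y_\zeta}.
\]
Substitute this in the derivative of $\Psi_\varphi(u)=\Res(\alpha\,dy_1)$. In
the term containing $\alpha_\zeta\theta_1$ replace $t$ by $\zeta^{-1}t$, which
does not change the residue. We obtain
\[
 \frac{\partial\Psi_\varphi(u)}{\partial a_s}=\Res_{t=0}\ \alpha\,
 \Bigl(d\theta_1+\sum_{\zeta\ne1}\theta_\zeta\,d\log(y_1-y_\zeta)\Bigr).
\]
The form in parentheses is $(k_s+O(t))\,t^{s-1}dt$, where by \eqref{eq:contact}
\[
 k_s=s+\sum_{\zeta\ne1}\zeta^s\ord(y_1-y_\zeta)
 =s-\beta_g+\sum_{i=1}^g\delta_i\sum_{\zeta^{e_{i-1}}=1}\zeta^s ,
\]
with $\delta_1=\beta_1$ and $\delta_i=\beta_i-\beta_{i-1}$ for $i>1$. Each
inner sum is $0$ or $e_{i-1}$, so $k_s>0$. Consequently the derivative is zero
if $s>d-v(u)$, and is the non-zero constant $\alpha_*k_s$ if $s=d-v(u)$.

It follows that $\Psi_\varphi-\Psi_{\varphi_0}$ vanishes on
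$S_0\cap t^N\CC[[t]]$. For each $\gamma\in\Gamma$ with $\gamma<N$, choose
$u_\gamma$ with $v(u_\gamma)=\gamma$. These elements form a basis of
$S_0/(S_0\cap t^N\CC[[t]])$. The value $\Psi_\varphi(u_\gamma)$ is a non-zero
multiple of $a_{d-\gamma}$ plus a polynomial in the $a_s$ with $s<d-\gamma$. So
these values can be prescribed arbitrarily, in order of decreasing $\gamma$.
We thus obtain all the linear forms vanishing on $S_0\cap t^N\CC[[t]]$, and
these are the forms in the statement.
\end{proof}

We also need a lemma from linear algebra. Its proof gives a formula of the
Frobenius--K\"onig type, as in the maximal rank completion problem
\cite{CJRW}, although here the unknown entries are not independent.

\begin{lem}\label{l:hankel}
Let $E\subset\CC[[t]]$ be a finite-dimensional subspace and $B$ a bilinear form
on $E$. For $k\ge0$ let $r_k$ be the largest rank of a form
\[
 B(u,u')+\Res_{t=0}(uu'\omega),\qquad\omega\in t^{-k}\CC[[t]]\,dt .
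\]
Then $r_k\le r_{k+1}\le r_k+1$.
\end{lem}

\begin{proof}
The first inequality is clear. Let $E_a=E\cap t^a\CC[[t]]$ and
\[
 \chi(a,b)=\codim E_a+\codim E_b+\rk\bigl(B|_{E_a\times E_b}\bigr).
\]
Since $\chi(a+1,b)\le\chi(a,b)+1$, it suffices to prove that
\begin{equation}\label{eq:konig}
 r_k=\min_{0\le a\le k}\chi(a,k-a).
\end{equation}
The residue term vanishes on $E_a\times E_{k-a}$, so $r_k\le\chi(a,k-a)$.

For the opposite inequality, Gaussian elimination gives two bases
$u_p=t^p+\cdots$ and $u'_q=t^q+\cdots$ of $E$, indexed by the orders, such that
the matrix $B(u_p,u'_q)$ has at most one non-zero entry in each row and in each
column. Call $(p,q)$ a \emph{pivot} if $B(u_p,u'_q)\ne0$ and $p+q\ge k$. Let
$\pi$ be the number of pivots. Let $p_1<\dots<p_s$ be the indices less than $k$
of the rows without a pivot, and define $q_1<\dots<q_{s'}$ in the same way for
the columns. A pivot cannot satisfy both $p<a$ and $q<k-a$, so it is counted
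exactly once in $\chi(a,k-a)$. Thus
\begin{equation}\label{eq:chi}
 \chi(a,k-a)=\pi+\#\{i:p_i<a\}+\#\{j:q_j<k-a\}.
\end{equation}

Take $\omega=\sum_{0\le l<k}\epsilon^{2l-2k+1}\omega_lt^{-l-1}dt$, with
$\omega_l\in\CC$ and $\epsilon\in\CC^*$, and set $\omega_l=0$ for $l\ge k$.
Multiplying the entry $(p,q)$ of the corresponding matrix by
$\epsilon^{2k-1-2p-2q}$ does not change the rank, and turns this entry into
\[
 \epsilon^{2k-1-2p-2q}B(u_p,u'_q)+\omega_{p+q}+O(\epsilon).
\]
Only the pivots become unbounded as $\epsilon\to0$. Divide each row containing
a pivot by that entry and let $\epsilon\to0$. These rows tend to unit vectors,
and the others tend to $(\omega_{p+q})_q$. Therefore
\[
 r_k\ge\pi+\rk(\omega_{p_i+q_j})_{i\le s,\,j\le s'} .
\]

Let $\rho\le\min(s,s')$ be the largest integer such that
$p_i+q_{\rho+1-i}<k$ for all $i\le\rho$. In
$\det(\omega_{p_i+q_j})_{i,j\le\rho}$ the monomial
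$\prod_i\omega_{p_i+q_{\rho+1-i}}$ comes from a single permutation, because the
order-reversing permutation is the only one minimizing
$\sum_i(p_i+q_{\sigma(i)})^2$. So this minor is non-zero for general
$\omega_l$, and $r_k\ge\pi+\rho$.

If $\rho=s$ take $a=k$, and if $\rho=s'$ take $a=0$. Otherwise there is
$i\le\rho+1$ with $p_i+q_{\rho+2-i}\ge k$, and we take $a=p_i$. In each case
\eqref{eq:chi} gives $\chi(a,k-a)\le\pi+\rho$. This proves \eqref{eq:konig}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
The ideal $S_0\cap t^d\CC[[t]]$ lies in the kernel of all the bilinear forms
$\Psi_\varphi(uu')$. Let $E$ be a complement to it in $S_0$, and apply
Lemma~\ref{l:hankel} to $B(u,u')=\Psi_{\varphi_0}(uu')$. By
Proposition~\ref{p:free} and \eqref{eq:rank}, each number $d-r_k$ with
$0\le k\le N$ is the Tjurina number of a member of the family
\eqref{eq:family}. We have $d-r_0=\tau_{\max}$. We also have
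$d-r_N=\tau_{\min}$, because the family contains a branch with Tjurina number
$\tau_{\min}$. Consecutive terms differ by at most $1$, so every intermediate
integer occurs.
\end{proof}

\begin{cor}\label{c:constant}
All the branches with semigroup $\Gamma$ have the same Tjurina number if and
only if $e=2$, or $\Gamma=\langle3,4\rangle$, or $\Gamma=\langle3,5\rangle$.
\end{cor}

\begin{proof}
We compare the two ends of \eqref{eq:main}. If $g=1$ the left end is $0$, and
the right end vanishes if and only if $\nu_p\le3$ for all $p$. This means that
$n=2$, or that $n=3$ and $\beta_1\le5$.

Let $g\ge2$. By Enriques' theorem (see \cite[Theorem~5.5.1]{Ca}, or the
formulation by connected sums in \cite[\S\,3]{Na}), the Enriques diagram of $C$
begins with that of the branch $h=0$, whose multiplicities $m_p$ are multiplied
by $e$. For a point $p$ of this initial part write $\nu_p-2=a_p+b_p$, where
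\[
 (a_p,b_p)=\begin{cases}
  (m_p-1,\ (e-1)m_p-1)&\text{if $p$ is the origin,}\\
  (m_p-1,\ (e-1)m_p)&\text{if $p$ is free,}\\
  (m_p,\ (e-1)m_p)&\text{if $p$ is satellite.}
 \end{cases}
\]
We have $\sum_pm_p(m_p-1)=\mu'$, and the sum of the $m_p$ over the satellite
points is $m-1$ \cite[Lemma~1]{AABM}. Hence
\[
 \sum_pa_pb_p=(e-1)\mu'+(e-2)(m-1).
\]
Now $\lfloor(a_p+b_p)^2/4\rfloor\ge a_pb_p$, with equality if and only if
$|a_p-b_p|\le1$. At the origin $b_p-a_p=(e-2)m$ with $m\ge2$, so
$\tau_{\min}<\tau_{\max}$ when $e\ge3$.

If $e=2$, equality holds at every point of the initial part. The remaining
points are free of multiplicity at most $2$, or satellite of multiplicity $1$,
and contribute nothing to \eqref{eq:min}. So $\tau_{\min}=\tau_{\max}$, as was
shown in \cite{AbHe}.
\end{proof}

\begin{exa}
For $\Gamma=\langle6,9,20\rangle$ the multiplicities are $6,3,3,2,1,1$ and the
$\nu_p$ are $6,4,5,3,3,3$. Thus \eqref{eq:main} reads $5\le44-\tau\le7$, and
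the Tjurina numbers in this class are $37$, $38$ and $39$.
\end{exa}

\section{The proof of Proposition~\ref{p:key}}\label{s:key}

For $u,u'$ in $\Oo$ or in $F[y]$ set
$\langle u,u'\rangle=x^{-1}\res(uu'h^{e-2}W)$. By \eqref{eq:UH}, \eqref{eq:res}
and the definition of $\sigma_D$,
\begin{equation}\label{eq:form}
 \langle u,u'\rangle=\sum_D\res_D\Bigl(\frac u{\sigma_D}\cdot
 \frac{u'}{\sigma_D}\cdot H_D^{e-2}w_D\Bigr).
\end{equation}
By \eqref{eq:colon}, an element $u\in\Oo$ lies in $I'$ if and only if
$x\langle u,\Oo\rangle\subset R$.

Let $V\subset F[y]$ be the space of polynomials of degree less than $m-1$. The
map $A\mapsto(A/\sigma_D)_D$ is an isomorphism of $V\simeq F[y]/(P)$ onto
$\prod_{D\text{ lower}}B_D[1/t]$. Let $V^\circ\subset V$ be the inverse image
of $\prod_{D\text{ lower}}B_D$. It is a $\CC[[t]]$-lattice.

\medskip\noindent\emph{Claim 1.}
If $A\in V^\circ$, then $|A|_1\le|x|$, and $|A|_{D'}\le|\sigma_{D'}|$ for every
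upper chart $D'$.

\smallskip
Decompose $A/P=\sum_DA_D/P_D$ into partial fractions, where $D=(i,a)$ runs
through the lower charts and $\deg A_D<n_i-1$. In $B_D[1/t]$ we have
$A=A_DP/P_D$. By Lemma~\ref{l:P}, it follows that $A/\sigma_D$ is the product
of $A_D/t^{(n_i-1)\beta_i}$ and a unit of $B_D$. Since
$1,Y,\dots,Y^{n_i-2}$ is a basis of $B_D$, we get
\[
 A_D=\sum_{j=0}^{n_i-2}c_j\,t^{(n_i-1-j)\beta_i}(y-a)^j,\qquad c_j\in\CC[[t]].
\]
Hence $|A_D|_1\le|t|^{\beta_i}\le|x|$, while $|P_D|_1=1$. This gives
$|A|_1\le|x|$. By \eqref{eq:distance} we also have $|A_D|_{D'}\le|P_D|_{D'}$.
So $|A|_{D'}\le|P|_{D'}=|\sigma_{D'}|$, and the claim is proved.

\medskip\noindent\emph{Claim 2.}
The form $\langle\,,\rangle$ and its lower part, the sum of the terms of
\eqref{eq:form} over the lower charts, are both unimodular on $V^\circ$. In
particular, if $r\in V$ and $\langle r,V^\circ\rangle\subset\CC[[t]]$, then
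$r\in V^\circ$.

\smallskip
In a lower chart $H_D^{e-2}w_D$ is a unit of $B_D$, so the lower part is
unimodular. In an upper chart $w_D$ is divisible by $t$. By Claim~1 the upper
terms of \eqref{eq:form} then take values in $t\,\CC[[t]]$ on
$V^\circ\times V^\circ$. The two forms are thus congruent modulo $t$, which
proves the claim.

\medskip
We prove (i). Let $V_R=V\cap R[y]$. Take $u\in I'$ and write $u=qP+r$, with
$q\in\Oo$ and $r\in V_R$. Let $A\in V^\circ$. Since
$x\langle u,y^j\rangle\in R$ for all $j$, Claim~1 gives
\[
 |\langle u,A\rangle|\le|A|_1/|x|\le1 .
\]
The lower terms of $\langle qP,A\rangle$ vanish, and its upper terms lie in
$\CC[[t]]$ by Lemma~\ref{l:P} and Claim~1. So
$\langle r,V^\circ\rangle\subset\CC[[t]]$, and $r\in V^\circ$ by Claim~2. In
the chart $D=(g,\psi)$ we therefore have $|u|_D\le|\sigma_D|$. Setting $Y=0$
gives $\ord u(t^n,\psi(t))\ge e\kappa$, that is, $(u\cdot h)\ge\kappa$.

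\medskip
We prove (ii). Consider the matrix
$G=(x\langle y^j,y^l\rangle)_{0\le j,l<m-1}$, whose entries lie in $\CC((x))$.
By Claim~2, its determinant has the same order as that of the analogous matrix
for the lower part. The entries of the latter are the sums of the residues of
$y^{j+l}\phi\,dy/P$ at the roots of $P$, where
\[
 \phi=h^{e-2}W\,(f_y/P)^{-1}\in F[y]/(P).
\]
Its determinant is thus, up to sign, that of multiplication by $\phi$ on
$F[y]/(P)$. In a lower chart $(i,a)$ the elements $h$, $W$ and $f_y/P$ are
equal, up to units of $B_D$, to $t^{N_i/e}$, $x$ and $t^{N_i-N_i/e}$. So $\phi$
equals $x/h$ up to a unit of $B_D$. By Lemma~\ref{l:P},
\[
 \ord_x\det G=(m-1)-(P\cdot h)=m-1-\kappa=-\mu' .
\]

Let $L$ be the set of $r\in V\cap\CC((x))[y]$ such that
$x\langle r,V_R\rangle\subset R$. In the monomial basis $L=G^{-1}R^{m-1}$. If
$r\in L$, then $|\langle r,A\rangle|\le|A|_1/|x|\le1$ for all $A\in V^\circ$.
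So $r\in V^\circ$ by Claim~2, and $r\in V_R$ by Claim~1. Hence $L\subset V_R$
and $\dim V_R/L=\mu'$. Since $I'\cap V_R\subset L$, we conclude that
\[
 \col I'\ \ge\ \dim V_R/(I'\cap V_R)\ \ge\ \mu' .
\]

If $C$ is extremal, then $\langle P\Oo,\Oo\rangle=0$. As
$\Oo=V_R\oplus P\Oo$, it follows that $I'=L\oplus P\Oo$, and so
$\col I'=\mu'$.\qed

\end{document}
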